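\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\AIC}{\mathrm{AIC}}
\newcommand{\eps}{\epsilon}
\newcommand{\pf}{\noindent{\em Proof. }}

\begin{document}
\title{Orbit complexity, sensitivity and dimension with and without constructivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galatolo bounded the algorithmic complexity of the orbits of a constructive dynamical system, from above and from below, by products of a dimension and an indicator of sensitivity to initial conditions. We sharpen these bounds to an equality, and then determine what remains of them when constructivity is dropped. The lower bound survives. The upper bound holds for every continuous map of a compact space, with the local dimension of an invariant measure, provided the complexity is replaced by its logarithm. For minimal systems we find the exact worst case. If dimension times sensitivity is at most $s$ at the scale $\log n$, then $n$ steps of an orbit cost at most $n^{s/(1+s)+o(1)}$ bits. At the scale $n^\alpha$ they cost at most $(s^{1/\alpha}+o(1))\,n(\log n)^{1-1/\alpha}$ bits. Examples show that these results are optimal.
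\end{abstract}

\section{Introduction}

In a chaotic system nearby orbits separate, and so a long piece of an orbit is expensive to describe. When the separation is exponential the connection is exact. By Brudno's theorem \cite{Br}, the algorithmic information in a typical orbit of an ergodic system grows at a rate equal to the entropy. By the theorem of Brin and Katok \cite{BK}, the entropy is also the decay rate of the measure of the set of points that follow this orbit. Neither theorem asks the map to be computable.

In a weakly chaotic system both rates vanish, and growth has to be compared with a slower function $f(n)$. For this purpose Galatolo \cite{G1} defined an orbit complexity $K^f(x)$ and indicators $r^f(x)$, $R^f(x)$ of maximal and minimal sensitivity. He considered {\em constructive} systems, whose map can be approximated by an algorithm, and proved that for $\log n=o(f(n))$
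\begin{equation}\label{old}
\underline d_\mu(x)\,R^f(x)\ \le\ K^f(x)\ \le\ \overline d_B(X)\,r^f(x).
\end{equation}
Here $\underline d_\mu$ is the lower local dimension of a measure $\mu$ and $\overline d_B$ is the upper box dimension. The first inequality holds $\mu$-almost everywhere and the second everywhere. For $f=\log$ one adds $1$ on the right.

Two questions arise. What is the value of $K^f(x)$ between these bounds? And what does sensitivity say about complexity if the system is not constructive?

In \cite{G2} the orbit complexity of a constructive system is bounded by a generalized topological entropy $h^f(T)$, and an example shows that this fails without constructivity. A non-algorithmic complexity is compared with sensitivity in \cite{G3}, and Zweimüller \cite{Zw} extended Brudno's theorem to certain infinite measures. At the scale $f(n)=n$, Galatolo, Hoyrup and Rojas \cite{GHR} treated individual random points of computable systems, and Dinowitz \cite{Di} treated general systems by supplying the map as an oracle.

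For subshifts the second question is close to a counting problem of Mauduit and Moreira \cite{MM}: how many words of length $n$ occur in sequences whose factor complexity obeys a given bound? For a stretched exponential bound block coding is efficient, and the order $n(\log n)^{1-1/\alpha}$ below is not new in the symbolic setting (see \cite{MM}, and \cite{De} for related processes). For the bound $Cn^s$, with $s>1$ and $C\ge2$, Stucky-Mack \cite{SM} recently showed that the logarithm of the number of words has order $n^{1-1/s}\log n$. His proof uses Lempel--Ziv parsing. In a general metric space copies are only approximate and their errors accumulate. We will see that the answer changes: the exponent becomes $s/(1+s)$.

Sections 2, 3 and 4 contain the definitions and compare sensitivity with the generalized entropies, in particular with the Brin--Katok entropy $h^f_\mu(x)$ at the scale $f$.

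Section 5 contains the main tool. Roughly, a sequence of length $n$ whose almost periods have density $1/q$ can be described with $q^{o(1)}(q+\log n)$ bits. This lets us compress an orbit without knowing the map.

In Section 6 we prove the main results. For a constructive system and a computable measure, with $c=\lim \log n/f(n)<\infty$,
\[
K^f(x)=h^f_\mu(x)+c\qquad\text{almost everywhere.}
\]
The inequality $\ge$ needs no computability, and the two halves of the equality imply (\ref{old}) (Theorem \ref{A} and Corollary \ref{cor}). This part uses standard coding arguments. The main novelty lies in the next two statements, which assume no computability at all. Let $K(x,n)$ denote the information in $n$ steps of the orbit at a fixed accuracy, and let $\log\log n=o(f(n))$. For every invariant measure and every point (Theorem \ref{B}),
\[
\limsup_{n\to\infty}\frac{\log K(x,n)}{f(n)}\le\overline d_\mu(x)\,r^f(x).
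\]
If the system is minimal and $\sigma>\overline d_B(X)\sup r^f$, then for every point and all large $n$ (Theorem \ref{C}),
\[
K(x,n)\le \sigma\,\frac nm\,f(m),\qquad\text{where } m\,2^{\sigma f(m)}=n .
\]
Theorem \ref{D} shows that both bounds are optimal, including the threshold for $\sigma$.

\section{Algorithmic information and constructivity}

Logarithms are in base two. We write $\AIC(\omega)$ for the prefix Kolmogorov complexity of a word $\omega$, and use the following standard facts \cite{LV}. We have $\sum_\omega 2^{-\AIC(\omega)}\le1$, and fewer than $2^q$ words have $\AIC<q$. An integer $n$ costs $\log n+O(\log\log n)$ bits. Descriptions can be concatenated, and applying a fixed algorithm adds at most a constant. The plain complexity used in \cite{G1} differs from the prefix one by a logarithm of itself, so the two give the same indicators.

Throughout, $(X,d)$ is a compact metric space and $T:X\to X$ is continuous. We put $d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy)$. Measures are Borel and have mass at most $1$. Invariant measures have mass $1$.

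\begin{definition}
A computable structure on $X$ is given by a dense sequence of {\em ideal} points whose distances are uniformly computable. The system is {\em constructive} if, in addition, $d(Ty,y')$ is uniformly computable for ideal $y,y'$ and $T$ has a computable modulus of uniform continuity. A measure is {\em lower semicomputable} if the measures of finite unions of open balls with ideal centers and rational radii can be approximated from below by one algorithm.
\end{definition}

Computable probability measures are lower semicomputable \cite{GHR}. In a constructive system the orbit of an ideal point can be followed with any accuracy \cite[Section 2.1]{G1}. Hence $d_n$ is computable on ideal points. Using the modulus of continuity, one can also enumerate ideal balls whose union is a given open $d_n$-ball with ideal center and rational radius.

\section{Orbit complexity and generalized entropies}

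Let $\beta=\{B_1,\dots,B_p\}$ be a finite open cover of $X$. A word $\omega$ is a {\em coding} of a sequence $(y_i)$ if $y_i\in B_{\omega_i}$ for each $i$. Let $K(x,n,\beta)$ be the least value of $\AIC(\omega)$ over the codings of $x,Tx,\dots,T^{n-1}x$. From now on $f$ is positive, nondecreasing and unbounded.

\begin{definition}
The orbit complexity of $x$ and its logarithmic version are
\[
K^f(x)=\sup_\beta\limsup_{n\to\infty}\frac{K(x,n,\beta)}{f(n)},\qquad
\widetilde K^f(x)=\sup_\beta\limsup_{n\to\infty}\frac{\log K(x,n,\beta)}{f(n)} .
\]
\end{definition}

Put $B(n,x,\eps)=\{y:d_n(x,y)\le\eps\}$ and $H(x,n,\eps)=-\log\mu(B(n,x,\eps))$. A set is $(n,\eps)$-separated if its points are at mutual $d_n$-distance greater than $\eps$. Let $N(n,\eps)$ be the largest cardinality of such a set.

\begin{definition}
The local and the topological entropy relative to $f$ are
\[
h^f_\mu(x)=\sup_{\eps>0}\limsup_{n\to\infty}\frac{H(x,n,\eps)}{f(n)},\qquad
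h^f(T)=\sup_{\eps>0}\limsup_{n\to\infty}\frac{\log N(n,\eps)}{f(n)} .
\]
\end{definition}

\begin{definition}
We call $f$ a {\em scale} if it is continuous on $[1,\infty)$ and $f(t)/t$ is nonincreasing. For $\sigma>0$ and large $n$ we then put
\[
\Phi_\sigma(n)=\sigma\,\frac nm\,f(m),\qquad\text{where $m$ is the real solution of }\ m\,2^{\sigma f(m)}=n .
\]
\end{definition}

Changing $f$ on a bounded interval has no effect, so $\log t$ counts as a scale. The basic examples are
\begin{equation}\label{phi}
\begin{array}{ll}
f(t)=t^\alpha,\ 0<\alpha\le1: & \Phi_\sigma(n)\sim\sigma^{1/\alpha}\,n(\log n)^{1-1/\alpha},\\[3pt]
f(t)=\log t: & \Phi_\sigma(n)=\frac{\sigma}{1+\sigma}\,n^{\sigma/(1+\sigma)}\log n .
\end{array}
\end{equation}

\section{Initial condition sensitivity and dimension}

Let $B(x,\rho)$ be the open ball for $d$. For $0<\eps\le1$ put
\[
\begin{aligned}
r(x,n,\eps)&=\sup\{\rho\le\eps:B(x,\rho)\subset B(n,x,\eps)\},\\
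R(x,n,\eps)&=\inf\{\rho:B(x,\rho)\supset B(n,x,\eps)\}.
\end{aligned}
\]

\begin{definition}[\cite{G1}]
The indicators of maximal and minimal sensitivity are
\[
r^f(x)=\sup_\eps\limsup_{n\to\infty}\frac{-\log r(x,n,\eps)}{f(n)},\qquad
R^f(x)=\sup_\eps\limsup_{n\to\infty}\frac{-\log R(x,n,\eps)}{f(n)} .
\]
\end{definition}

In \cite{G1} the set $B(n,x,\eps)$ involves one more iterate. By uniform continuity this does not change the indicators.

Let $\nu(\rho)$ be the least number of balls of radius $\rho$ that cover $X$, so that $\overline d_B(X)=\limsup_{\rho\to0}\log\nu(\rho)/\log(1/\rho)$. The local dimensions $\underline d_\mu(x)$ and $\overline d_\mu(x)$ are the lower and upper limits of $\log\mu(B(x,\rho))/\log\rho$ as $\rho\to0$. We have $\overline d_\mu\le\overline d_B(X)$ almost everywhere. Indeed, for $d'>\overline d_B(X)$ the set where $\mu(B(x,2^{1-j}))<2^{-jd'}$ has measure at most $\nu(2^{-j})2^{-jd'}$, which is summable. The product $0\cdot\infty$ is read as $0$ in lower bounds and as $\infty$ in upper bounds.

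\begin{lemma}\label{local}
For every measure $\mu$ and every $x$,
\[
\underline d_\mu(x)R^f(x)\le h^f_\mu(x)\le\overline d_\mu(x)r^f(x).
\]
\end{lemma}

\pf If $d'>\overline d_\mu(x)$, then $\mu(B(x,\rho))\ge C^{-1}\rho^{d'}$ for some $C$ and all $\rho\le1$. Hence $H(x,n,\eps)\le-d'\log r(x,n,\eps)+O(1)$. If $0<d'<\underline d_\mu(x)$, then $\mu(B(x,\rho))\le C\rho^{d'}$ for some $C$ and all $\rho$. Hence $H(x,n,\eps)\ge-d'\log R(x,n,\eps)-O(1)$. $\Box$

\begin{lemma}\label{net}
Let $Y\subset X$ be the closure of a uniformly computable sequence of points. There is a lower semicomputable measure $\mu$ with $\overline d_\mu(x)\le\overline d_B(Y)$ for every $x\in Y$.
\end{lemma}

\pf For each $j\ge1$ run through the sequence, computing distances with error at most $2^{-j}$. Keep a point if its computed distances from the points already kept exceed $2\cdot2^{-j}$. The kept points are $2^{-j}$-separated, so their number $p_j$ satisfies $\limsup(\log p_j)/j\le\overline d_B(Y)$. Every $x\in Y$ is at distance less than $4\cdot2^{-j}$ from one of them. Give the $i$-th kept point the mass $c_0/(j^2i\log^2(i+1))$, with $c_0$ a small rational, and sum over $i$ and $j$. The resulting measure is lower semicomputable, and $\mu(B(x,4\cdot 2^{-j}))\ge c_0/(j^2p_j\log^2(p_j+1))$. $\Box$

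\medskip
In a minimal system, pointwise sensitivity controls the topological entropy.

\begin{lemma}\label{baire}
If $T$ is minimal and $r^f\le r_0$ on a nonmeager set, then $h^f(T)\le\overline d_B(X)\,r_0$.
\end{lemma}

\pf Fix $\eps$ and $r_1>r_0$, and put $\rho_n=2^{-r_1f(n)}$. For some $n_0$ the set
\[
A=\{y:r(y,n,\eps)>\rho_n\text{ for all }n\ge n_0\}
\]
is dense in a nonempty open set $U$. A ball of radius $\rho_n/2$ that meets $U$ contains a point $y\in A$, so for $n\ge n_0$ it lies in $B(n,y,\eps)$. Thus $U$ is covered by $\nu(\rho_n/2)$ sets of $d_n$-diameter at most $2\eps$.

By minimality $X=\bigcup_{i\le p}T^{-i}U$ for some $p\ge1$. Take the preimages of these sets under $T^i$, $0\le i\le p$, and intersect them with the members of a fixed finite cover of $d_p$-diameter at most $2\eps$. This covers $X$ by $C\nu(\rho_n/2)$ sets of $d_n$-diameter at most $2\eps$, with $C$ independent of $n$. So $N(n,2\eps)\le C\nu(\rho_n/2)$, and the claim follows. $\Box$

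\section{Complexity of almost periodic sequences}

Fix a cover $\beta=\{B_1,\dots,B_p\}$ and $\delta\in(0,1)$. Constants in this section depend only on $\beta$ and $\delta$. The functions $g_b(y)=\min\{1,d(y,X\setminus B_b)\}$ are $1$-Lipschitz (with $g_b=1$ if $B_b=X$). By compactness there is a rational $\lambda>0$ with $\max_bg_b\ge\lambda$ on $X$.

Call a coding $\omega$ of $(y_i)$ {\em deep} if $g_{\omega_i}(y_i)\ge\lambda/2$ for all $i$. A deep coding is also a coding of any sequence $(y_i')$ with $d(y_i,y_i')<\lambda/2$. Fix an integer $k$ and a number $\eps$ with
\[
k-1\ge3/\delta,\qquad 2^{1-k}\le\lambda/16,\qquad \eps=\lambda/(32k).
\]

The next lemma rests on Bogolyubov's method \cite{Bo} of averaging over sums of almost periods. We also need Chang's lemma (\cite{Ch}; see \cite[Lemma 4.36]{TV}), in the following form. Write $e(t)=e^{2\pi it}$. Let $Q\subset\mathbb Z/n\mathbb Z$ have at least $n/q$ elements, and let $0<\tau\le1$. Then there is a set $\Lambda\subset\mathbb Z/n\mathbb Z$ with $|\Lambda|=O(\tau^{-2}\log2q)$ such that every $\xi$ with $|\sum_{t\in Q}e(\xi t/n)|\ge\tau|Q|$ is a combination of elements of $\Lambda$ with coefficients $-1,0,1$.

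\begin{lemma}\label{key}
Let $y_0,\dots,y_{n-1}\in X$ and $q\ge1$. Let $Q$ be a set of at least $n/q$ integers in $[0,n/(2k)]$ such that
\[
d(y_i,y_{i+t})\le2\eps\qquad\text{for } t\in Q,\ 0\le i<n-t .
\]
Then $(y_i)$ has a deep coding $\omega$ with $\AIC(\omega)\le Cq^\delta(q+\log n)$.
\end{lemma}

\pf It is enough to describe each function $u(i)=g_b(y_i)$ with uniform error $\lambda/4$. Choosing at each $i$ the index $b$ with the largest approximate value then gives a deep coding.

Regard $u$ as a function on $\mathbb Z/n\mathbb Z$, and put
\[
\hat u(\xi)=\frac1n\sum_iu(i)e(-\xi i/n),\qquad \chi(\xi)=\frac1{|Q|}\sum_{t\in Q}e(\xi t/n).
\]
By Parseval, $\sum|\hat u|^2\le1$ and $\sum|\chi|^2=n/|Q|\le q$. Consider the two averages
\[
u^\pm(i)=\frac1{|Q|^k}\sum_{t_1,\dots,t_k\in Q}u\bigl(i\pm(t_1+\dots+t_k)\bigr)=\sum_\xi\hat u(\xi)\chi(\pm\xi)^ke(\xi i/n).
\]
For $i<n/2$ the forward shifts stay in $[0,n)$, so $|u^+(i)-u(i)|\le2k\eps=\lambda/16$. For $i\ge n/2$ the same holds for $u^-$.

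Let $\theta=1/(k-1)$, $\tau=\frac12q^{-\theta/2}$ and $\Gamma=\{\xi:|\chi(\xi)|\ge\tau\}$. Then $\Gamma=-\Gamma$ and $|\Gamma|\le q\tau^{-2}=4q^{1+\theta}$. By Cauchy--Schwarz,
\[
\sum_{\xi\notin\Gamma}|\hat u(\xi)|\,|\chi(\xi)|^k\le\tau^{k-1}\sqrt q=2^{1-k}\le\lambda/16 .
\]
So we keep only the frequencies in $\Gamma$. We round each of their coefficients with error at most $\lambda/(16|\Gamma|)$, and evaluate the resulting sums with error at most $\lambda/16$. The total error is at most $\lambda/4$.

To specify these data we give $n$, the set $\Lambda$ of Chang's lemma, and each $\xi\in\Gamma$ as a combination of elements of $\Lambda$. We then give the $2p|\Gamma|$ rounded coefficients, each of which takes $O(\log2q)$ bits. Since $|\Lambda|=O(q^\theta\log2q)$, the total length is
\[
O\bigl(q^\theta\log(2q)\log(2n)+q^{1+2\theta}\log(2q)\bigr).
\]
As $3\theta\le\delta$, this is at most $Cq^\delta(q+\log n)$. $\Box$

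\medskip
An invariant measure provides almost periods through recurrence.

\begin{proposition}\label{meas}
For every invariant measure $\mu$, every $x$ and every $n$,
\[
K(x,n,\beta)\le Cq^\delta(q+\log n),\qquad\text{where } q=1/\mu(B(n,x,\eps)).
\]
\end{proposition}

\pf Let $B=B(n,x,\eps)$ have positive measure, and let $L=\lfloor n/(2k)\rfloor$. By invariance, the number of $t\in[0,L]$ with $T^ty\in B$ has mean $(L+1)\mu(B)\ge n/(2kq)$. Choose $y$ for which it is at least this large, and replace $y$ by the first point of its orbit in $B$. Then $Q=\{t\in[0,L]:T^ty\in B\}$ has at least $n/(2kq)$ elements. For $t\in Q$ and $i+t<n$,
\[
d(T^ix,T^{i+t}x)\le d(T^ix,T^i(T^ty))+d(T^{i+t}y,T^{i+t}x)\le2\eps .
\]
Apply Lemma \ref{key} with $2kq$ in place of $q$. $\Box$

\medskip
A bound on separated sets provides them through the pigeonhole principle. Write $x_i=T^ix$. Intervals below are intervals of integers.

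\begin{lemma}\label{window}
Let $t,L\ge0$ and $A\ge1$. Let $S\subset[t+L,t+M)$ be a nonempty interval with $2kL\le|S|\le A(L+1)$. Let $q$ be the largest cardinality of an $(M,\eps)$-separated subset of $\{x_t,\dots,x_{t+L}\}$. Then $(x_i)_{i\in S}$ has a deep coding $\omega$ with $\AIC(\omega)\le C_A\,q^{1+\delta}\log2M$.
\end{lemma}

\pf The points $x_t,\dots,x_{t+L}$ are covered by $q$ closed $d_M$-balls of radius $\eps$. So there is $P\subset[0,L]$ with $|P|\ge(L+1)/q\ge|S|/(Aq)$ such that the points $x_{t+a}$, $a\in P$, are at mutual $d_M$-distance at most $2\eps$. Let $a_0=\min P$. Every $i\in S$ can be written $i=t+a_0+v$ with $0\le v<M$. Hence $d(x_i,x_{i+a-a_0})\le2\eps$ for all $a\in P$. Apply Lemma \ref{key} with $Q=P-a_0$. $\Box$

\medskip
We now cut a long orbit into blocks and store a dictionary from which all blocks can be copied. The dictionary is cheap because a new block produces many new windows of slightly greater length. For exact repetitions this observation is due to Raskhodnikova, Ron, Rubinfeld and Smith \cite{RRRS}. Here the windows around a block may be close to each other, but in that case Lemma \ref{window} shortens the corresponding entry.

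\begin{proposition}\label{top}
For every $x$ and all $n\ge M\ge2$, with $N=N(M,\eps)$,
\[
K(x,n,\beta)\le(1+\delta)\frac nM\log 2N+CN^{1+\delta}\log^2n .
\]
\end{proposition}

\pf Fix $0<\gamma\le1/(4k)$ with $(1-3\gamma)^{-1}\le1+\delta$. Put $L=\lfloor\gamma M\rfloor$ and $M'=M-3L$. For $t\ge0$ define a block $I(t)$ of length $M'$ and a longer segment $S(t)$ by
\[
I(t)=[t+2L,\,t+M-L)\ \subset\ S(t)=[t+L,\,t+M).
\]
Let $\mathcal T$ be the set of multiples of $M'$ in $[0,n)$. The blocks $I(t)$, $t\in\mathcal T$, cover $[2L,n)$, and $|\mathcal T|\le(1+\delta)n/M+1$.

{\em The dictionary.} Choose a maximal set $J\subset\mathcal T$ such that
\[
d_M(x_{t+a},x_{t'+a'})>\eps\qquad\text{for distinct }t,t'\in J\text{ and all }a,a'\in[0,L].
\]
Let $q_t$ be the largest cardinality of an $(M,\eps)$-separated subset of $\{x_t,\dots,x_{t+L}\}$. The union of such subsets over $t\in J$ is again separated, so $\sum_{t\in J}q_t\le N$. We have $2kL\le|S(t)|\le(L+1)/\gamma$. By Lemma \ref{window}, deep codings of the orbit on all the segments $S(t)$, $t\in J$, cost together at most $CN^{1+\delta}\log n$ bits.

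{\em Every block has a copy in the dictionary.} For $t\in J$ we have $I(t)\subset S(t)$. For $t\in\mathcal T\setminus J$, maximality gives $t'\in J$ and $a,a'\in[0,L]$ with $d_M(x_{t+a},x_{t'+a'})\le\eps$. If $2L\le v<M-L$, then $0\le v-a<M$. Therefore
\[
d(x_{t+v},x_{t'+v+a'-a})\le\eps\qquad\text{and}\qquad t'+v+a'-a\in S(t').
\]
So the orbit on $I(t)$ is within $\eps$ of the orbit on a subinterval of $S(t')$. This subinterval is located by a pointer of $O(\log n)$ bits.

{\em The blocks.} Choose a maximal family of blocks whose initial points are $(M',\eps)$-separated. It has at most $N$ members, and we list their pointers using $O(N\log n)$ bits. Every block is within $\eps$ of a member of the family, which we name using at most $\log2N$ bits. The block is then within $2\eps<\lambda/2$ of a piece of orbit for which the dictionary holds a deep coding. That coding is also a coding of the block.

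{\em The initial interval.} The interval $[0,2L)$ is covered by $\{0\}$ and the intervals $[2^i,2^{i+1})$ with $2^i<2L$. These lie in $[0,M)$. Apply Lemma \ref{window} to each of them, with $t=0$ and with $\lfloor2^i/(2k)\rfloor$ in place of $L$. This costs at most $CN^{1+\delta}\log^2n$ bits in all.

Adding these contributions and $O(\log n)$ bits for $n$, $M$, $L$ and the sizes of the lists gives the bound. $\Box$

\section{Sensitivity, dimension and orbit complexity}

\subsection{An equality for constructive systems}

\begin{theorem}\label{A}
Suppose that $\log n/f(n)\to c<\infty$.
\begin{enumerate}
\item[(a)] For every system and every measure $\mu$, we have $K^f(x)\ge h^f_\mu(x)+c$ for $\mu$-almost every $x$.
\item[(b)] If the system is constructive and $\mu$ is lower semicomputable, then $K^f(x)\le h^f_\mu(x)+c$ for every $x$. Hence equality holds almost everywhere.
\end{enumerate}
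The measure need not be invariant.
\end{theorem}

\pf (a) We adapt the ample excess lemma of algorithmic randomness (see \cite{MY}). Fix a rational $\eps>0$ and a cover $\beta$ by sets of diameter at most $\eps$. Let $[\omega]=\bigcap_iT^{-i}B_{\omega_i}$, and discard the countably many sets $[\omega]$ of measure zero. The function
\[
G=\sum_{\mu[\omega]>0}\frac{2^{-\AIC(\omega)}}{\mu[\omega]}\,1_{[\omega]}
\]
has integral at most $1$. If $\omega$ codes $n$ steps of the orbit of $x$, then $x\in[\omega]\subset B(n,x,\eps)$. Taking an optimal coding for each $n$, we get for almost every $x$
\[
\sum_n2^{H(x,n,\eps)-K(x,n,\beta)}\le G(x)<\infty .
\]
In particular $K(x,n,\beta)\ge H(x,n,\eps)$ for large $n$, which settles the case $c=0$.

Let $c>0$. For large $n$ the terms with index in $[n,2n)$ have sum at most $1$. Since $H$ is nondecreasing in $n$, some $n'\in[n,2n)$ satisfies
\[
K(x,n',\beta)\ge H(x,n,\eps)+\log n .
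\]
As $f(n')\sim f(n)$, the claim follows on letting $n\to\infty$ and then $\eps\to0$.

(b) Given $\beta$, choose a rational $\eps>0$ such that every ball of radius $8\eps$ lies in a member of $\beta$. Fix a finite set $F$ of ideal points whose $\eps$-balls cover $X$. For each $z\in F$ fix a member of $\beta$ containing $B(z,8\eps)$.

Given $n$ and $j$, enumerate the ideal points $y$ with $\mu\{z:d_n(y,z)<2\eps\}>2^{-j}$. Keep $y$ if its $d_n$-distances from the points already kept, computed with error at most $\eps$, exceed $5\eps$. The open $d_n$-balls of radius $2\eps$ around the kept points are disjoint, so at most $2^j$ points are kept. Every enumerated point is within $d_n$-distance $6\eps$ of a kept one.

Suppose $H(x,n,\eps)<\infty$ and take $j=\lfloor H(x,n,\eps)\rfloor+1$. Every ideal $y$ with $d_n(x,y)<\eps$ is enumerated, so $d_n(x,y')<7\eps$ for some kept $y'$. From $n$, $j$ and the rank of $y'$ we can compute points $z_i\in F$ with $d(T^iy',z_i)<\eps$ for $i<n$. These give a coding of the orbit of $x$. Hence
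\[
K(x,n,\beta)\le j+\log n+O(\log 2j+\log\log n).
\]
Dividing by $f(n)$ proves (b). $\Box$

\begin{corollary}\label{cor}
Let $c$ be as above. For every system and every measure, $K^f\ge\underline d_\mu R^f+c$ almost everywhere. For a constructive system and every $x$,
\[
K^f(x)\le\inf_\mu\overline d_\mu(x)\,r^f(x)+c\le\overline d_B(X)\,r^f(x)+c,
\]
where $\mu$ ranges over the lower semicomputable measures.
\end{corollary}

\pf Combine Theorem \ref{A} with Lemmas \ref{local} and \ref{net}. $\Box$

\medskip
This contains (\ref{old}). The variant in \cite{G1} for the orbit closure of an ideal point follows by taking that closure as $Y$ in Lemma \ref{net}.

\begin{remark}\rm
Let $T(x,y)=(x+y,y)$ on the two-dimensional torus, a version of an example in \cite{G1}. Here $R^{\log}=0$ and $r^{\log}=1$, so \cite{G1} gives $0\le K^{\log}\le3$. For small $\eps$ the set $B(n,\cdot,\eps)$ has area of order $\eps^2/n$. Theorem \ref{A} therefore gives $K^{\log}=2$ Lebesgue almost everywhere. On a typical circle $y=y_0$, arc length is an invariant measure with $h^{\log}_\mu=0$, while $K^{\log}=2$ almost everywhere on the circle. So the assumption on $\mu$ in (b) cannot be removed.
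\end{remark}

\subsection{Upper bounds for arbitrary systems}

\begin{theorem}\label{B}
Let $T$ be any continuous map of a compact metric space, and let $\mu$ be invariant. Put $c'=\limsup\log\log n/f(n)$. For every $x$,
\[
\widetilde K^f(x)\le\max\{h^f_\mu(x),c'\}\le\max\{\overline d_\mu(x)\,r^f(x),c'\}.
\]
\end{theorem}

\pf Given $\beta$ and $\delta$, Proposition \ref{meas} gives an $\eps$ such that, with $H=H(x,n,\eps)$,
\[
\log K(x,n,\beta)\le\delta H+\max\{H,\log\log n\}+O(1).
\]
Divide by $f(n)$, let $n\to\infty$ and then $\delta\to0$. The second inequality is Lemma \ref{local}. $\Box$

\medskip
The term $c'$ is unavoidable. A coding determines its own length, and some integer in $[n/2,n]$ has complexity at least $\log n-O(1)$, so $\widetilde K^f\ge c'$ always. Invariance is also needed. Add to the full shift an isolated point $x$ that is mapped to a random sequence, and let $\mu$ be the point mass at $x$. Then $\overline d_\mu(x)=r^f(x)=0$, but the information in the orbit of $x$ grows linearly.

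\begin{theorem}\label{C}
Let $T$ be any continuous map of a compact metric space, and let $f$ be a scale with $\log\log n=o(f(n))$. Suppose that $\sigma>h^f(T)$. Then for each $\beta$ there is $n_0$ such that
\[
K(x,n,\beta)\le\Phi_\sigma(n)\qquad\text{for all }x\in X,\ n\ge n_0 .
\]
In particular this holds if $T$ is minimal and $\sigma>\overline d_B(X)\sup_yr^f(y)$.
\end{theorem}

\pf Choose $s'>h^f(T)$ and $\delta\in(0,1)$ with $(1+\delta)s'<\sigma$. Let $m2^{\sigma f(m)}=n$, so that $m\to\infty$ with $n$. Apply Proposition \ref{top} with $M=\lfloor m\rfloor$. For large $n$ we have $\log2N\le s'f(m)$. So the first term of the bound is at most
\[
(1+o(1))\,\frac{(1+\delta)s'}{\sigma}\,\Phi_\sigma(n).
\]
The assumption on $f$ gives $\log n=\log m+\sigma f(m)=2^{o(f(m))}$. So the second term is at most
\[
2^{((1+\delta)s'+o(1))f(m)}=o(2^{\sigma f(m)})=o(n/m)=o(\Phi_\sigma(n)).
\]
The sum is less than $\Phi_\sigma(n)$ for large $n$. The last statement follows from Lemma \ref{baire}. $\Box$

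\begin{corollary}\label{cases}
Let $T$ be minimal and $\overline d_B(X)\sup r^f\le s$. For every $x$ and $\beta$,
\[
\begin{aligned}
\limsup_{n\to\infty}\frac{\log K(x,n,\beta)}{\log n}&\le\frac s{1+s}&&\text{if } f(n)=\log n,\\
\limsup_{n\to\infty}\frac{K(x,n,\beta)}{n(\log n)^{1-1/\alpha}}&\le s^{1/\alpha}&&\text{if } f(n)=n^\alpha,\ 0<\alpha\le1 .
\end{aligned}
\]
\end{corollary}

\pf Use (\ref{phi}) and let $\sigma$ decrease to $s$. $\Box$

\subsection{Optimality}

\begin{theorem}\label{D}
Let $f$ be a scale with $f(t)=o(t)$, and let $0<\sigma<s$.
\begin{enumerate}
\item[(a)] There are a minimal homeomorphism of a compact metric space $Y$ and a cover $\beta$ such that $\overline d_B(Y)\sup r^f\le s$ and, for infinitely many $n$,
\[
K(x,n,\beta)>\Phi_\sigma(n)\qquad\text{for all }x\in Y .
\]
\item[(b)] Let $\psi(n)=o(n)$. There are a minimal homeomorphism of a compact metric space $Y$ and a cover $\beta$ with the following properties. For every invariant $\mu$ we have $\overline d_\mu(x)r^f(x)\le s$ almost everywhere. For infinitely many $n$,
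\[
K(x,n,\beta)\ge\min\{2^{\sigma f(n)},\psi(n)\}\qquad\text{for all }x\in Y .
\]
\end{enumerate}
\end{theorem}

By (a), the threshold for $\sigma$ in Theorem \ref{C} cannot be lowered. In particular the bounds of Corollary \ref{cases} are best possible for every $s>0$ (with $\alpha<1$), and the upper bound in (\ref{old}) fails even for minimal homeomorphisms. By (b), the bound of Theorem \ref{B} is best possible as long as it is sublinear. Beyond that range nothing better than Brudno's $o(n)$ holds.

\medskip
\pf We use a skew product over the odometer whose cocycle is a sum of coboundaries, as in Furstenberg's construction \cite{Fu}. The $j$-th coboundary slowly spells out an incompressible word. Fix $\sigma'\in(\sigma,s)$ and $D>0$ with $\sigma'(D+1)/D\le s$.

\medskip
{\em The map.} Put $P_0=1$. For $j\ge1$ we will choose an integer $n_j$, powers of two $\ell_j$ and $q_j=2^{a_j}$, and a binary word $w^j$ indexed by $\mathbb Z/q_j\mathbb Z$. With $P_j=\ell_jq_j$ and $b_j=\log P_{j-1}+j+1$, we require
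\begin{equation}\label{par}
n_j\ge P_{j-1},\qquad f(n_j)\ge jb_j,\qquad \ell_j\ge2^{j+4}n_j,\qquad a_j\ge2j .
\end{equation}
Then $n_j$ increases, $P_{j-1}$ divides $\ell_j/2$, and
\begin{equation}\label{tail}
n\sum_{h>j}\ell_h^{-1}\le2^{-j-4}\qquad\text{for } n\le n_{j+1}.
\end{equation}

Let $Z$ be the group of dyadic integers. Write $z\equiv i_j(z)\ell_j+t_j(z)\pmod{P_j}$ with $0\le i_j<q_j$ and $0\le t_j<\ell_j$, and put
\[
\phi_j(z)=w^j_{i_j(z)}\,\frac{\min\{t_j(z),\ \ell_j-t_j(z)\}}{\ell_j}.
\]
Then $\phi_j$ has period $P_j$ and $|\phi_j(z+1)-\phi_j(z)|\le1/\ell_j$. So we get a homeomorphism $T$ of $X=Z\times\mathbb R/\mathbb Z$ whose iterates are
\[
T^u(z,\theta)=\Bigl(z+u,\ \theta+\sum_j\bigl(\phi_j(z+u)-\phi_j(z)\bigr)\Bigr).
\]

\medskip
{\em The metric.} Call $z$ {\em $j$-central} if $2^{-j}q_j\le i_j(z)<(1-2^{-j})q_j$. Let $\mathcal Q_{j,0}$ be the partition of $Z$ according to three data: the residue of $z$ modulo $P_{j-1}$, the integer $\lfloor2^jt_j(z)/\ell_j\rfloor$, and whether $z$ is $j$-central. For $0<v<a_j$, let $\mathcal Q_{j,v}$ record in addition the $v$ consecutive letters of $w^j$ starting at $i_j(z)$. Let $\mathcal Q_{j,a_j}$ record in addition $i_j(z)$ itself.

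The partition $\mathcal Q_{j,v}$ has at most $2^{b_j+v}$ atoms, and we call $b_j+v$ its level. In the lexicographic order of $(j,v)$ the partitions become finer and the levels increase. They consist of clopen sets and separate points. For $z\ne z'$ put $\rho(z,z')=2^{-b/D}$, where $b$ is the least level of a partition that separates them. This is an ultrametric inducing the usual topology.

For each integer $b\ge0$, the space $Z$ is covered by at most $2^b$ sets of diameter at most $2^{-b/D}$. Give $X$ the maximum of $\rho$ and the distance on the circle. Then $\overline d_B(X)\le D+1$.

\medskip
{\em Sensitivity.} Let $x=(z,\theta)$ and $n_j\le n<n_{j+1}$. Say that $v\in[0,a_j]$ {\em suffices} for $(z,n)$ if the atom of $\mathcal Q_{j,v}$ containing $z$ determines the $\lceil n/\ell_j\rceil+1$ consecutive letters of $w^j$ starting at $i_j(z)$. The value $v=\min\{a_j,\lceil n/\ell_j\rceil+1\}$ always suffices.

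Suppose that $v$ suffices, and let $x'=(z',\theta')$ be at distance less than $2^{-(b_j+v)/D}$ from $x$. Then $z$ and $z'$ lie in the same atom of $\mathcal Q_{j,v}$. For $0\le u<n$ we compare the terms of the sum in $T^ux$ and $T^ux'$.
\begin{itemize}
\item The terms of index less than $j$ agree, since $z\equiv z'\pmod{P_{j-1}}$.
\item We have $|\phi_j(z+u)-\phi_j(z'+u)|\le2^{-j}$, since the letters involved agree and $|t_j(z)-t_j(z')|\le2^{-j}\ell_j$. So the terms of index $j$ differ by at most $2\cdot2^{-j}$.
\item By (\ref{tail}), the terms of index greater than $j$ contribute at most $2^{-j-4}$ to each orbit.
\end{itemize}
Moreover $z+u\equiv z'+u\pmod{P_{j-1}}$. Hence $d_n(x,x')$ is bounded by a quantity depending only on $j$, which tends to $0$.

It follows that for each $\eps$ and all large $n$ we have $r(x,n,\eps)\ge2^{-(b_j+v)/D}$. Also $b_j\le f(n)/j$ by (\ref{par}). So if $v(n)$ suffices for $(z,n)$ for all large $n$, then
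\begin{equation}\label{sens}
r^f(x)\le\frac1D\limsup_{n\to\infty}\frac{v(n)}{f(n)} .
\end{equation}

\medskip
{\em Complexity.} Let $\beta$ consist of the sets $Z\times A$, where $A$ runs over a fixed finite cover of the circle by open arcs of length $1/16$. We claim that for every $x=(z,\theta)$
\begin{equation}\label{comp}
K(x,P_j,\beta)\ge\AIC(w^j)-O(a_j).
\end{equation}
Choose a multiple $u_0\in[0,\ell_j)$ of $\ell_j/16$ with $t_j(z+u_0)<\ell_j/16$. For $u=u_0+i\ell_j$, $0\le i\le q_j-2$, consider the change of the circle coordinate between the times $u$ and $u+\ell_j/2$. Both times are less than $P_j$.

The terms of index less than $j$ contribute $0$, by periodicity. Those of index greater than $j$ contribute at most $1/32$ in absolute value, by (\ref{tail}). The $j$-th term contributes $0$ if the letter of $w^j$ at $i_j(z+u)$ is $0$, and a number in $[3/8,1/2]$ if it is $1$. A coding gives the change with error at most $1/16$, so it reveals this letter.

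Thus a coding of length $P_j$ yields $q_j-1$ cyclically consecutive letters of $w^j$, once we know $a_j$ and $16u_0/\ell_j$. Adding $i_j(z+u_0)$ and the missing letter recovers $w^j$. This extra information takes $O(a_j)$ bits, which proves (\ref{comp}).

\medskip
Let $Y$ be any minimal subset of $X$. Restriction to $Y$ does not increase $\overline d_B$ or $r^f$, and it preserves (\ref{comp}). It remains to choose the parameters. At stage $j$ we first fix $n_j$ as in (\ref{par}).

\medskip
{\em Proof of (a).} For a large power of two $\ell_j$, let $m_j$ solve $\sigma'f(m_j)/m_j=1/\ell_j$. A solution exists because $f(t)/t\to0$, and it tends to infinity with $\ell_j$. Put $a_j=\lfloor\sigma'f(m_j)\rfloor$, and take $\ell_j$ so large that (\ref{par}) holds. Choose $w^j$ with $\AIC(w^j)\ge q_j$.

For $n\le m_j$ we have $n/\ell_j\le\sigma'f(n)$, since $f(t)/t$ is nonincreasing. For $n\ge m_j$ we have $a_j\le\sigma'f(n)$. So some $v(n)\le\sigma'f(n)+2$ suffices for every $z$. By (\ref{sens}), $r^f\le\sigma'/D$ everywhere, and hence $\overline d_B(Y)\sup r^f\le s$.

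For large $j$,
\[
P_j\ge\frac{m_j}{\sigma'f(m_j)}\,2^{\sigma'f(m_j)-1}\ge m_j2^{\sigma f(m_j)} .
\]
So the solution $m$ of $m2^{\sigma f(m)}=P_j$ is at least $m_j$. Therefore
\[
\Phi_\sigma(P_j)\le\sigma P_j\,\frac{f(m_j)}{m_j}=\frac\sigma{\sigma'}\,q_j .
\]
By (\ref{comp}), $K(x,P_j,\beta)\ge(1-o(1))q_j$, which is larger.

\medskip
{\em Proof of (b).} Let $\ell^*$ be the least power of two that is at least $2^{j+4}n_j$. For a large power of two $P$ put
\[
a(P)=\min\bigl\{\lfloor\sigma'f(2^{-j}P)\rfloor,\ \log(P/\ell^*)\bigr\}.
\]
We claim that there are arbitrarily large $P$ with
\begin{equation}\label{choice}
2^{a(P)-j-1}\ge\min\{2^{\sigma f(P)},\psi(P)\}.
\end{equation}
If $P$ is large and $a(P)=\log(P/\ell^*)$, this holds because $\psi(P)=o(P)$. Fix $\sigma''\in(\sigma,\sigma')$. If $\sigma f(P)\le\sigma''f(2^{-j}P)$ for arbitrarily large $P$, then for these $P$ we eventually have $\lfloor\sigma'f(2^{-j}P)\rfloor-j-1\ge\sigma f(P)$. So (\ref{choice}) holds whichever term gives $a(P)$. Otherwise $f(P)>(\sigma''/\sigma)f(2^{-j}P)$ for all large $P$. Then $f(P)$ grows at least like a positive power of $P$, and $a(P)=\log(P/\ell^*)$ for all large $P$. This proves the claim.

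Take $P_j$ satisfying (\ref{choice}) with $a_j=a(P_j)\ge2j$, and put $\ell_j=P_j/q_j\ge\ell^*$. Choose $w^j$ vanishing at all indices in $[2^{-j}q_j,q_j)$, with $\AIC(w^j)\ge2^{-j}q_j$. By (\ref{comp}), $K(x,P_j,\beta)\ge2^{-j-1}q_j$ for large $j$. With (\ref{choice}) this is the required lower bound.

An invariant measure on $Y$ projects to Haar measure on $Z$, since the odometer is uniquely ergodic. The points that are not $j$-central have Haar measure $2^{1-j}$. So for almost every $x=(z,\theta)$, the point $z$ is $j$-central for all large $j$. For such $j$ and $n\le2^{-j}P_j$ the value $v=0$ suffices, because all the letters involved vanish. For $n>2^{-j}P_j$ the value $v=a_j\le\sigma'f(n)$ suffices. By (\ref{sens}), $r^f(x)\le\sigma'/D$ almost everywhere. Since $\overline d_\mu\le D+1$ almost everywhere, (b) follows. $\Box$

\medskip
These examples live on the product of a Cantor set and a circle, with a metric adapted to the dynamics. They settle the worst case among continuous maps. The best bounds for smooth maps of a manifold may be smaller, and we have not determined them.

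\end{document}
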